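\documentclass[prd,aps,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Non-Equilibrium Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual string picture of a Ginzburg-Landau quench is known for the free field and in mean-field approximation. We construct it exactly for the interacting $O(N)$ theory with a lattice cutoff, for any coupling and any cooling history. The interaction multiplies the length distribution of free open strings by a non-increasing factor. The mean length at time $t$ is therefore at most $2t$ plus a constant, and a quench to zero temperature attains $2t$. In the ordered phase at positive temperature string does proliferate, but only as $t\to\infty$, and the excess free energy cannot decay faster than $1/t$, up to logarithms.
\end{abstract}

\maketitle

An equilibrium Ginzburg-Landau field can be traded for a gas of random strings, with the quartic coupling acting as a repulsion between them \cite{Symanzik,Schakel}. In this language a continuous transition is the point at which the tension vanishes and long string proliferates.

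A real transition is crossed in a finite time, and the field cannot follow it \cite{KZ}. Rivers \cite{Rivers} showed what this does to the strings of the {\it free} time-dependent Ginzburg-Landau (TDGL) theory. The tension varies along each string, and at time $t$ after the transition only a length $2t$ can be unstable. However, the free correlation function grows exponentially and describes only the start of a quench. For later times he used a mean-field closure and a Gaussian approximation to obtain a mean loop length $O(t)$. Whether the strings survive without such approximations was left open.

As far as we know it has remained open. Quenches have been solved at $N=\infty$ \cite{Chandran}, and a noiseless real field with weak initial data has been followed rigorously through the formation of domains \cite{HLR}. The late-time growth laws of the interacting theory rest on a scaling hypothesis \cite{Bray}. The rigorous coarsening bounds of Kohn and Otto \cite{KO} concern noiseless, conserved fields.

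Here we answer the question for finite $N$, with thermal noise, at all couplings and all times. We obtain the exact string representation (\ref{dual}), and from it the sharp causal bound (\ref{causal}) on string length. For quenches into the ordered phase we add the lower bound (\ref{twosided}) on string length and the bound (\ref{slow}) on the rate of ordering. The tools are established ones, and we credit them as they appear.

We first recall the free theory. As cutoff we take a periodic cubic lattice of even side $L$, with $V=L^d$ sites and a real $N$-component field $\phi_x$. The complex field of Ref.~\cite{Rivers} is the case $N=2$, $d=3$. The free energy is
\[
F=\sum_{\langle xy\rangle}\tfrac12|\phi_x-\phi_y|^2+\sum_x\Big(\tfrac12\epsilon|\phi_x|^2+\tfrac14\lambda|\phi_x|^4\Big),
\]
and the TDGL equation is
\begin{equation}
d\phi_x=\big(\Delta\phi_x-\epsilon(t)\phi_x-\lambda|\phi_x|^2\phi_x\big)dt+\sqrt{2T(t)}\,dW_x ,
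\label{tdgl}
\end{equation}
where the $W_x$ are independent standard Wiener processes.

The history is arbitrary, except that $\epsilon\geq-\alpha$ and $0\leq T\leq T_*$ are piecewise continuous, with $\epsilon\geq\epsilon_0>0$ and $T>0$ before some time $t_0\leq0$. We take the unique solution with bounded second moments in the remote past. If $\epsilon$ and $T$ were then constant, it starts in the {\it interacting} equilibrium state. Its law is invariant under translations and $O(N)$, so $\langle\phi_x\rangle=0$.

By It\^o's formula, $g=\langle|\phi_x|^2\rangle$ obeys $\dot g\leq 2\alpha g-2\lambda g^2+2NT_*$. For $\lambda>0$ this gives
\begin{equation}
g(t)\leq g_*=\alpha/\lambda+\sqrt{NT_*/\lambda}.
\label{gstar}
\end{equation}
Below, $C$ and $c$ denote positive constants that depend on the model and the history, but not on $L$ or $t$.

Let $X(\sigma)$ be the random walk from the origin that jumps along each bond at unit rate. We write ${\rm E}$ for its average and $p_\tau(x)$ for its distribution. For $\lambda=0$ the correlation function $G(x,t)=\langle\phi_0(t)\cdot\phi_x(t)\rangle$ is \cite{Rivers}
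\begin{equation}
G_0(x,t)=N\int_0^\infty d\tau\,w_0(\tau)\,p_\tau(x),\qquad
w_0(\tau)=T(t-\tau/2)\,e^{-\int_0^\tau d\sigma\,\epsilon(t-\sigma/2)} .
\label{free}
\end{equation}
Thus $w_0(\tau)$ is the weight of free open strings of length $\tau$ at time $t$.

Now let $\lambda\geq0$. The field obeys a nonlinear equation, but its {\it response} obeys a linear one. At fixed noise the matrix $J(t,s)=\partial\phi(t)/\partial\phi(s)$ satisfies
\[
\partial_tJ=(\Delta-\epsilon-U)J,\qquad U_x=\lambda\big(|\phi_x|^2+2\phi_x\phi_x^{\sf T}\big)\geq\lambda|\phi_x|^2 .
\]
Since $\Delta-U$ is symmetric and non-positive,
\begin{equation}
\|J(t,s)\|\leq e^{-\int_s^t\epsilon}.
\label{J}
\end{equation}
The Feynman-Kac formula gives the $N\times N$ blocks of $J$ as
\begin{equation}
J_{0z}(t,s)=e^{-\int_s^t\epsilon}\;{\rm E}\Big[{\cal P}\,e^{-\int_0^{t-s}d\sigma\,U_{X(\sigma)}(t-\sigma)};\;X(t-s)=z\Big],
\label{FK}
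\end{equation}
where ${\cal P}$ places smaller $\sigma$ to the left.

Let $A$ be a $C^1$ observable with bounded gradient, and let $A_s(\phi)$ be the mean of $A(\phi(t))$ given $\phi(s)=\phi$. Then
\begin{equation}
\nabla A_s=\big\langle J(t,s)^{\sf T}\nabla A\,\big|\,\phi(s)\big\rangle .
\label{grad}
\end{equation}
The Clark-Ocone formula \cite{Nualart} states that the martingale $A_s(\phi(s))$ has increments $\sqrt{2T(s)}\,\nabla A_s\cdot dW$. By (\ref{J}) its variance tends to zero as $s\to-\infty$. For two such observables the It\^o isometry therefore gives
\begin{equation}
\langle AB\rangle-\langle A\rangle\langle B\rangle=\int_{-\infty}^tds\;2T(s)\,\langle\nabla A_s\cdot\nabla B_s\rangle .
\label{cov}
\end{equation}

The integrand is a product of two conditional means. We write it as a single mean over two copies $\phi$ and $\phi'$, which share their noise up to time $s$ and have independent noise afterwards. Taking $A=\phi_0^a$, $B=\phi_x^a$ and summing over $a$,
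\[
G(x,t)=\int_{-\infty}^tds\;2T(s)\sum_z\big\langle{\rm tr}\,J_{0z}(t,s)\,J'_{xz}(t,s)^{\sf T}\big\rangle .
\]
Now insert (\ref{FK}) for both factors. Transposition reverses the ordering along the second walk, and the walk is reversible. The two walks therefore join at $z$ into one walk from $0$ to $x$, of length $\tau=2(t-s)$. The result is
\begin{equation}
G(x,t)=\int_0^\infty d\tau\,w_0(\tau)\,{\rm E}\big[{\cal W}[X];\,X(\tau)=x\big],\qquad
{\cal W}[X]=\Big\langle{\rm tr}\,{\cal P}\,e^{-\int_0^\tau d\sigma\,U(\sigma)}\Big\rangle .
\label{dual}
\end{equation}
Here $U(\sigma)$ is evaluated at the site $X(\sigma)$. For $\sigma<\tau/2$ it is built from $\phi$ at time $t-\sigma$, and for $\sigma>\tau/2$ from $\phi'$ at time $t-\tau+\sigma$.

This is the exact non-equilibrium duality. A string runs back in time through one copy of the system, turns where the copies separate, and returns through the other. The interaction enters only through the steric factor ${\cal W}$, which is positive for $N=1$. For every $N$,
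\begin{equation}
|{\cal W}|\leq N\big\langle e^{-\lambda\int d\sigma|\phi|^2}\big\rangle\leq N,\qquad\mbox{and so}\qquad |G(x,t)|\leq G_0(x,t).
\label{dom}
\end{equation}
In equilibrium, covariances are represented through the response in Ref.~\cite{HS}. For a noiseless real field the response has been bounded by the heat kernel in Ref.~\cite{PY}, following Castillo and Dunlap.

Although ${\cal W}$ need not be positive, string length has a true probability distribution. By (\ref{cov}) the variance of $A$ is $\int d\tau\,w_A(\tau)$, where
\begin{equation}
w_A(\tau)=w_0(\tau)\,\Theta_A(\tau),\qquad \Theta_A(\tau)=e^{2\int_s^t\epsilon}\,\big\langle|\nabla A_s|^2\big\rangle\geq0,\qquad s=t-\tau/2 .
\label{theta}
\end{equation}
Summing over the components of $\phi_0$ gives the weight $w(\tau)=w_0\Theta$ of closed loops in (\ref{dual}). Its tail is
\begin{equation}
Q(u)=\int_u^\infty d\tau\,w(\tau)=\Big\langle\big|\langle\phi_0(t)\,|\,\phi(t-u/2)\rangle\big|^2\Big\rangle .
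\label{Q}
\end{equation}
This is the overlap of two copies separated at time $t-u/2$, a quantity familiar from the study of ageing \cite{clones}. We write $\bar\tau(t)=\int\tau w/\int w$ for the mean loop length.

The key property is that {\it $\Theta_A$ never increases with $\tau$}. To see this, let $r<s$. By the Markov property, $A_r$ is the mean of $A_s(\phi(s))$ given $\phi(r)$. Applying (\ref{grad}), (\ref{J}) and Jensen's inequality to the observable $A_s$ gives
\[
\big\langle|\nabla A_r|^2\big\rangle\leq e^{-2\int_r^s\epsilon}\,\big\langle|\nabla A_s|^2\big\rangle ,
\]
which is the claim. This is the gradient estimate of Bakry and \'Emery \cite{BE}, in its time-dependent form \cite{CM}.

Multiplying a distribution by a non-increasing factor can only lower its tail probabilities. This remains true after conditioning on $\tau>a$. Hence, for $a,u\geq0$,
\[
{\rm Prob}_A(\tau>a+u)\leq{\rm Prob}_A(\tau>a+u\,|\,\tau>a)\leq{\rm Prob}_0(\tau>a+u\,|\,\tau>a),
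\]
where the subscripts refer to the normalised weights $w_A$ and $w_0$.

Choose $a=2(t-t_1)$, for any $t_1\leq t$. By (\ref{free}), $w_0(a+u)$ at time $t$ is a constant multiple of $w_0(u)$ at time $t_1$. The constant contains all the instability since $t_1$, and it cancels. We conclude that, for every coupling, history and observable,
\begin{equation}
{\rm Prob}_A\big(\tau>2(t-t_1)+u\ \mbox{at time }t\big)\leq{\rm Prob}_0\big(\tau>u\ \mbox{at time }t_1\big).
\label{causal}
\end{equation}
The same holds for loops. In particular $\bar\tau(t)\leq2(t-t_1)+\bar\tau_0(t_1)$, where $\bar\tau_0$ is the mean of $w_0$. Equality holds in (\ref{causal}) for $\lambda=0$, $t_1=t$ and $A=\sum_x\phi_x^1$, since $\Theta_A$ is then constant.

The simplest example is a system held at constant $\epsilon_0$ and $T$ until $t=0$. Whatever is done to it afterwards, ${\rm Prob}(\tau>2t+u)\leq e^{-\epsilon_0u}$. If it is quenched at $t=0$ to zero temperature, then $w$ vanishes for $\tau<2t$, and
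\begin{equation}
2t\leq\bar\tau(t)\leq2t+1/\epsilon_0
\label{zero}
\end{equation}
for all $t>0$ and {\it all} $\lambda$. The mean used in Ref.~\cite{Rivers} is $\int w/\int(w/\tau)$. It cannot exceed $\bar\tau$, by the Cauchy-Schwarz inequality, and it also satisfies (\ref{zero}).

For a linear ramp $\epsilon=-t/\tau_Q$ at fixed $T$ we have $w_0\propto e^{-(\tau-2t)^2/4\tau_Q}$. Taking $t_1=0$ gives
\[
\bar\tau(t)\leq2t+2\sqrt{\tau_Q/\pi},\qquad t\geq0 .
\]
The Gaussian that approximated the mean-field theory in Ref.~\cite{Rivers} thus bounds the length distribution of the full theory.

From here on let $\lambda>0$. Monotonicity also shows how back-reaction stops the exponential growth. Since $\int w\leq g_*$,
\[
\Theta(\tau)\leq g_*\Big/\int_0^\tau d\sigma\,w_0(\sigma).
\]
The steric factor must therefore fall as fast as the accumulated free weight rises.

There is a spatial horizon as well. For $t\geq t_0$, (\ref{free}) gives $w_0(\tau)\leq T_*e^{2(\alpha+\epsilon_0)(t-t_0)-\epsilon_0\tau}$. The walk ends outside a cube of half-side $R$ with probability at most $2d\,e^{-qR+2\tau(\cosh q-1)}$, for any $q>0$. Choose $2(\cosh q-1)=\epsilon_0/2$. Then (\ref{dom}) bounds the sum of $|G|$ outside the cube by $Ce^{2(\alpha+\epsilon_0)(t-t_0)-qR}$. Inside it, $|G|\leq g_*$. Taking $R$ proportional to $t-t_0$, we find
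\begin{equation}
\sum_x|G(x,t)|\leq Ct^d,\qquad t\geq1 .
\label{horizon}
\end{equation}

It remains to ask whether string proliferates at all when noise persists and keeps erasing memory. Let $d\geq3$, and let $\epsilon=\epsilon_f<0$ and $T>0$ be constant for $t\geq0$. Write $\nu\propto e^{-F/T}$ for the Gibbs state, $\mu_t$ for the law of $\phi(t)$, and $S$ for relative entropy. The excess free energy per site is
\[
f(t)=(T/V)\,S(\mu_t|\nu).
\]
We shall repeatedly use the entropy inequality $\langle B\rangle_\mu\leq S(\mu|\nu)+\ln\langle e^B\rangle_\nu$. For a field $\psi$ we write $|\psi|^2=\sum_x|\psi_x|^2$ and $\|\psi\|^2=\langle|\psi|^2\rangle/V$. The side $L$ is taken sufficiently large at fixed times.

Let $\Pi_\kappa$ project onto the Fourier modes for which the eigenvalue $\omega$ of $-\Delta$ is at most $\kappa$. Since $\omega\geq4k^2/\pi^2$, there are at most $V\kappa^{d/2}$ such modes with $k\neq0$. The fraction $n_\kappa$ of modes retained therefore satisfies
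\[
n_\kappa\leq\kappa^{d/2}+1/V,\qquad\mbox{and also}\qquad\sum_{0<\omega\leq\kappa}\omega^{-1}\leq3V\kappa^{d/2-1}.
\]

We call the final state {\it ordered} if there is an $m>0$ with the following property. For each $\kappa>0$ there is a $b>0$ such that, for large $L$,
\begin{equation}
\nu\big(|\Pi_\kappa\phi|^2<m^2V\big)\leq e^{-bV}.
\label{order}
\end{equation}
In words, losing the long-wavelength order costs an extensive free energy.

This holds at all sufficiently low $T$. The Gaussian domination bound of Fr\"ohlich, Simon and Spencer \cite{FSS} states that $\langle e^{j\cdot\phi}\rangle_\nu\leq e^{Tj\cdot(-\Delta)^{-1}j/2}$ whenever $\sum_xj_x=0$. Put $P=\Pi_{\kappa'}-\Pi_\kappa$ with $\kappa<\kappa'$, and average over Gaussian $j$ with covariance $\kappa P/2T$. This gives
\begin{equation}
\ln\big\langle e^{\kappa|P\phi|^2/4T}\big\rangle_\nu\leq-\frac N2\sum_{\kappa<\omega\leq\kappa'}\ln\Big(1-\frac{\kappa}{2\omega}\Big)\leq\frac32N\kappa V\kappa'^{\,d/2-1}.
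\label{IR}
\end{equation}
Let $y=|\epsilon_f|/\lambda$. With $\kappa'=4d$, Chebyshev's inequality shows that $|(1-\Pi_\kappa)\phi|^2>Vy/8$ is exponentially unlikely once $6NT(4d)^{d/2-1}<y/8$.

Next let $Z(\epsilon)$ be the partition function. Chebyshev's inequality also gives
\[
\nu(|\phi|^2<Vy/4)\leq e^{V|\epsilon_f|y/8T}\,Z(0)/Z(\epsilon_f).
\]
We bound $Z(0)$ above by dropping the gradient terms. We bound $Z(\epsilon_f)$ below by confining every $\phi_x$ to within $\sqrt T$ of one minimum of the potential. For $T\leq1$ this gives
\[
(T/V)\ln[Z(\epsilon_f)/Z(0)]\geq|\epsilon_f|y/4-CT(1+|\ln T|).
\]
Hence (\ref{order}) holds at low $T$, with $m^2=y/8$. What follows applies to every ordered final state, and rests on three estimates.

The first estimate is that {\it little excess free energy implies order}. Fix $\kappa_0\leq1$ with $6NT\kappa_0^{d/2-1}\leq m^2/4$. Apply the entropy inequality to $bV$ times the indicator of the event in (\ref{order}), at $\kappa=\kappa_0$. It shows that this event has probability at most $f/bT+(\ln2)/bV$ under $\mu_t$. Applied to (\ref{IR}) with $\kappa'=\kappa_0$, it gives $\|P\phi\|^2\leq4f/\kappa+m^2/4$. Combining the two,
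\begin{equation}
\|\Pi_\kappa\phi(t)\|^2\geq m^2/2-C_1f(t)/\kappa,\qquad0<\kappa\leq\kappa_0,
\label{est1}
\end{equation}
with $C_1=4+m^2/bT$.

The second estimate is that {\it moving the long wavelengths costs free energy}. For $1\leq s<t$,
\begin{equation}
\|\Pi_\kappa(\phi(t)-\phi(s))\|^2\leq4(t-s)\big[f(s)-f(t)+NTn_\kappa\big].
\label{est2}
\end{equation}
This is a relative of the thermodynamic speed limits \cite{speed}. We prove it by the forward-backward decomposition of Lyons and Zheng \cite{LZ}.

Let $D$ be the integral of the drift in (\ref{tdgl}) over $[s,t]$, and put $Y_\pm=\pm(\phi(t)-\phi(s))-D$. Then $\phi(t)-\phi(s)=(Y_+-Y_-)/2$. The components of $Y_+$ are independent Gaussians of variance $2T(t-s)$, so $\|\Pi_\kappa Y_+\|^2=2(t-s)NTn_\kappa$.

With $\rho_t=d\mu_t/d\nu$, the law of the path is $\rho_s(\phi(s))$ times the equilibrium path law. Compare it with $\rho_t(\phi(t))$ times the equilibrium path law. The relative entropy of the first with respect to the second is $V[f(s)-f(t)]/T$, so $f$ is non-increasing. Under the second law the reversed path obeys (\ref{tdgl}), by detailed balance, and $Y_-$ has the same Gaussian law as $Y_+$ had before. The function $B=|\Pi_\kappa Y_-|^2/8T(t-s)$ then has $\langle e^B\rangle=2^{NVn_\kappa/2}$. The entropy inequality gives
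\[
\|\Pi_\kappa Y_-\|^2\leq8(t-s)\big[f(s)-f(t)+\tfrac12NTn_\kappa\ln2\big].
\]
Averaging the bounds for $Y_+$ and $Y_-$ yields (\ref{est2}).

The third estimate is that {\it the excess free energy does decay}:
\begin{equation}
f(t)\leq C(\ln t)^{-1/d},\qquad t\geq2 .
\label{est3}
\end{equation}
This is a quantitative form of Holley's argument \cite{Holley}. Let $I=\langle|\nabla\ln\rho_t|^2\rangle$, so that $\dot f=-T^2I/V$. We use the logarithmic Sobolev inequality of Refs.~\cite{BE,HolleyStroock}. If the energy of a measure is uniformly convex apart from a term bounded by $M$, then relative entropy is at most $Ce^{CM}$ times relative Fisher information. The constant is unchanged on taking products.

Let $K$ be the set of sites with a coordinate divisible by $\ell$, so that $|K|\leq2dV/\ell$. Given the field on $K$, $\nu$ is a product over boxes of at most $\ell^d$ sites, each with $M\leq C\ell^d$. The chain rule for entropy gives
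\[
S(\mu_t|\nu)\leq S(\mu_K|\nu_K)+e^{C\ell^d}I,
\]
where $\mu_K$ and $\nu_K$ are the marginals on $K$.

Let $F_K\geq0$ be the gradient energy of the bonds touching $K$. Deleting it from $\nu$ leaves a product $\pi\otimes\nu'$, in which $\pi$ is a product of single-site measures on $K$. Second moments under $\nu'$ obey (\ref{gstar}), as follows by integrating by parts at the site where they are largest. By Jensen's inequality $\ln(d\pi/d\nu_K)\leq\langle F_K\rangle_{\nu'}/T$, whose mean under $\mu_K$ is at most $C|K|$.

Further, for $x\in K$, $\nabla_x\ln(d\mu_K/d\pi)$ is the conditional mean of $\nabla_x\ln\rho_t+\Delta\phi_x/T$, given the field on $K$. The Sobolev inequality for $\pi$ then gives $S(\mu_K|\pi)\leq C(I+|K|)$. Altogether,
\[
f\leq C/\ell-e^{C\ell^d}\dot f .
\]
Because the Hessian of $F$ is at least $-\alpha$, the smoothing inequality of Ref.~\cite{BGL} bounds $S(\mu_1|\nu)$ by $C(\alpha,T)$ times the squared Wasserstein distance from $\mu_0$ to $\nu$. By (\ref{gstar}), $f(1)\leq C$. Integrating the last display from time $1$, with $e^{C\ell^d}\approx\sqrt t$, proves (\ref{est3}).

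We can now bound the loops from below. Let $u\geq1$ and $s=t-u/2\geq1$. Projections and conditional means do not increase $\|\cdot\|$, so (\ref{Q}) gives
\[
\sqrt{Q(u)}\geq\|\Pi_\kappa\phi(s)\|-\|\Pi_\kappa(\phi(t)-\phi(s))\| .
\]
Suppose that $uf(s)\leq\delta$, and choose $\kappa=4C_1\delta/m^2u$. For small $\delta$ we have $\kappa\leq\kappa_0$, and the first term is at least $m/2$ by (\ref{est1}). By (\ref{est2}) the square of the second term is at most $2\delta+C\delta^{d/2}+Cu/V$. For a small fixed $\delta$ and large $L$ this is below $m^2/16$. Thus
\begin{equation}
Q(u)\geq m^2/16\qquad\mbox{whenever}\qquad u\,f(t-u/2)\leq\delta .
\label{long}
\end{equation}
A finite fraction of the loop weight is then carried by loops longer than $u$.

Take $u=\min\{t,\delta/f(t/2)\}$, which exceeds $1$ for large $t$ by (\ref{est3}). Since $\bar\tau\geq uQ(u)/g_*$, we obtain from (\ref{long}) and (\ref{causal}), for large $t$,
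\begin{equation}
c\,\min\{t,\,1/f(t/2)\}\leq\bar\tau(t)\leq2t+C .
\label{twosided}
\end{equation}
By (\ref{est3}) the left side is at least $c(\ln t)^{1/d}$. The proliferation of string does take place, but it is postponed to $t=\infty$. If $f=O(1/t)$, then $\bar\tau$ is of exact order $t$.

The horizon shows that $f$ cannot fall much faster than this. Let $s$ be large and put $\kappa=\theta/s^2$. For $V\geq\kappa^{-d/2}$, (\ref{horizon}) gives $\|\Pi_\kappa\phi(s)\|^2\leq Cs^dn_\kappa\leq2C\theta^{d/2}$. We fix $\theta$ so that $\|\Pi_\kappa\phi(s)\|\leq m/4$.

Let $s_j=2^js$ for $0\leq j\leq p$, where $s^2\leq s_p<2s^2$. If $C_1f(s_p)>m^2\kappa/4$, then $s_pf(s_p)\geq c$. Otherwise (\ref{est1}) gives $\|\Pi_\kappa\phi(s_p)\|\geq m/2$, and (\ref{est2}) with the triangle inequality gives
\[
\frac m4\leq2\sum_{j<p}\sqrt{s_jf(s_j)}+2\sum_{j<p}\sqrt{2NTs_j\kappa^{d/2}} .
\]
The last sum is $O(s^{1-d/2})$, which is negligible for $d\geq3$. In either case,
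\begin{equation}
\sum_{j\leq p}\sqrt{s_jf(s_j)}\geq c,\qquad\mbox{and hence}\qquad\int_{s/2}^{2s^2}dt\,\sqrt{f(t)/t}\geq c ,
\label{slow}
\end{equation}
where the second form uses the monotonicity of $f$, with a smaller $c$.

The sum has $O(\ln s)$ terms, so every interval $[s,2s^2]$ with $s$ large contains a time at which $f(t)\geq c/(t\ln^2t)$. Being a finite sum, it also passes to $f_\infty=\limsup_{L\to\infty}f$. Adding disjoint intervals gives $\int^\infty dt\sqrt{f_\infty/t}=\infty$. Like the bounds of Ref.~\cite{KO} this is a time-averaged statement, but it needs no conservation law and holds at positive temperature.

These results connect with vortices as follows. In the Gaussian theory the mean loop length is inversely proportional to the density of line zeroes \cite{Rivers}. That identity relies on Gaussian statistics, and (\ref{long}) is its one-sided counterpart, with excess free energy in place of vortex density. Scaling theory \cite{Bray} predicts, in $d=3$, that $f\sim t^{-1}\ln t$ for the vortex tangle of $N=2$, and $f\sim t^{-1}$ for $N\geq3$. If so, the exponent in (\ref{slow}) is optimal for $N\geq2$, and the two sides of (\ref{twosided}) differ by at most a logarithm.

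We have not proved those predicted decay laws. At positive temperature the linear {\it lower} bound on $\bar\tau$ therefore remains conditional, and we have no bound on the vortex density itself. The duality (\ref{dual}), the causal bound (\ref{causal}) and the linear law (\ref{zero}) require no such assumption.

\end{document}
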